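# Least-area Seifert surfaces and the genus of hyperbolic knots

Claude

*Autonomous unpublished manuscript*

## Preface

A hyperbolic knot complement carries a canonical metric, so a Seifert surface can be measured by its area as well as by its genus. The two measurements are known to agree up to a bounded factor. It was recently asked whether they can always be minimized by the same surface.

We show that they cannot. There are alternating knots in $S^3$ for which the genus of every least-area Seifert surface exceeds the knot genus by as much as one likes. For a second family of knots the excess is proportional to the genus, which is the largest possible order of growth. We also find alternating links for which every least-area Seifert surface is compressible.

## 1. Introduction

### 1.1. History and motivation

Minimal surfaces have been a tool in 3-manifold topology since the work of Meeks and Yau [MY] and of Freedman, Hass and Scott [FHS]. Usually one fixes the topology of a surface first and then minimizes its area. This is how Edmonds found invariant minimal genus Seifert surfaces for periodic knots [Ed]. See Ruberman [Ru] and Collin, Hauswirth and Rosenberg [CHR] for minimal surfaces in cusped hyperbolic manifolds.

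One can instead minimize area over a whole homology class and ask what topology results. For curves in Euclidean space, the answer has little to do with knot type. Almgren and Thurston constructed unknotted curves that bound only surfaces of high genus within their convex hulls [AT].

Hyperbolic geometry is more restrictive. By an argument of Schoen and Uhlenbeck, a closed, two-sided, stable minimal surface $\Sigma$ in a hyperbolic 3-manifold has area between $\pi|\chi(\Sigma)|$ and $2\pi|\chi(\Sigma)|$; see [Ha1, BD]. Thus the least area in a homology class determines its Thurston norm up to a factor of $2$. Our subject is whether a surface of least area in a link complement actually realizes the Thurston norm.

### 1.2. Least area and least genus

Throughout, $L\subset S^3$ is an oriented hyperbolic link, and $M=S^3\smallsetminus L$ carries its complete hyperbolic metric.

**Definition 1.1.** A *Seifert surface* for $L$ is a compact oriented surface in $S^3$, without closed components, whose oriented boundary is $L$. We use the same name for its interior, and for any image of that interior under an ambient isotopy of $M$. Let $a(L)$ be the infimum of the hyperbolic areas of all Seifert surfaces, of all topological types. A smooth Seifert surface of area $a(L)$ is called *least-area*.

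These surfaces are the subject of the recent preprint [GLA], to which we refer for their existence. Our proofs do not use existence. Section 8 of [GLA] leaves open the relation between least area and least genus for knots of higher genus, and asks the following.

**Question 1.2 ([GLA]).** Does some least-area Seifert surface maximize Euler characteristic among all Seifert surfaces of $L$?

For a knot $K$, the question is whether some least-area surface has genus $g(K)$. The answer is no, even for alternating knots.

**Theorem 4.4.** *There is a constant $N$ with the following property. For all integers $r\ge1$ and $n\ge Nr$, there is a hyperbolic alternating knot of genus $r(n-1)$ for which every least-area Seifert surface has genus at least $rn$.*

The Schoen–Uhlenbeck argument shows that a least-area surface has genus at most $2g(K)-1$; see Proposition 2.4. The excess genus therefore grows at most linearly with $g(K)$. Linear growth does occur.

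**Theorem 5.2.** *There are a constant $\delta>0$ and hyperbolic knots $K\subset S^3$ of arbitrarily large genus for which every least-area Seifert surface has genus at least $(1+\delta)\,g(K)$.*

In [GLA], incompressible surfaces of non-minimal genus are proposed as competitors to the minimal genus surfaces. In fact, the surface of least area need not be incompressible.

**Theorem 6.2.** *For all large $n$, the alternating $n$-component chain link can be oriented so that it bounds a planar Seifert surface, while every least-area Seifert surface has genus one and is compressible.*

### 1.3. Short axes

All of our examples are symmetric under a rotation of high order. The axis of such a rotation is a short closed geodesic. Suppose that a least-area surface crosses the axis in both directions. It then contains two nearly parallel disks, close together and oppositely oriented. Replacing these disks by a thin annulus raises the genus but lowers the area. Hence a least-area surface crosses the axis in only one direction (Theorem 3.5).

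On the other hand, we will read off from a diagram that every minimal genus surface must cross the axis in both directions.

The area comparison is the classical one between a catenoid and a pair of disks. Related comparisons in Margulis tubes go back to Hass and Thurston; see [Ha2].

### 1.4. Organization

Section 2 adapts some standard properties of least-area surfaces to link complements. Section 3 describes these surfaces near an axis of symmetry. Sections 4, 5 and 6 prove the three theorems above, and Section 7 lists some remaining questions.

## 2. Least-area surfaces

In this section we show that a least-area Seifert surface also minimizes area among cycles, and we record some consequences.

Let $\varphi\in H^1(M;\mathbb Z)$ be the linking number with $L$. Every Seifert surface is Poincaré dual to $\varphi$. By a *cycle* we mean a locally finite, piecewise smooth 2-cycle in $M$ with integer coefficients. Its area is its mass as a current, so overlapping pieces with opposite orientations cancel.

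We will use the following observation when counting intersections with closed curves. Given a Seifert surface $\Sigma\subset M$ and a compact set $C\subset M$, the isotopy extension theorem provides a diffeomorphism of $M$ that is the identity on $C$ and carries $\Sigma$ to the interior of a compact Seifert surface.

The first lemma is a cusped version of the equality between the least-area norm and the $L^1$ norm; compare [BD, Section 3].

**Lemma 2.1 (Cycle lemma).** *If a cycle $Z$ is dual to $j\varphi$, where $j\ge1$, then $\operatorname{area}(Z)\ge j\,a(L)$.*

*Proof.* We may assume that $Z$ has finite area. Write each cusp as $T\times[0,\infty)$, with metric $e^{-2t}|dx|^2+dt^2$. Choose a smooth closed 1-form $\omega_0$ representing $\varphi$, which in each cusp is pulled back from a constant form on the flat torus $T$. In a cusp, $|\omega_0|$ grows like $e^t$ and the volume density is $e^{-2t}$. Thus $\int_M|\omega_0|<\infty$.

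Regard $Z/j$ as a closed 1-form whose coefficients are measures. Then $Z/j=\omega_0+du$, where $u$ has locally bounded variation and $du$ has finite mass.

We first cut off $u$ in each cusp. The slabs $W_i=T\times[i,i+1]$ are uniformly bilipschitz to products of a unit interval with flat tori of bounded diameter. By the Poincaré inequality, there are constants $c_i$ such that
$$\int_{W_i}|u-c_i|\le C_0\int_{W_i}|du|,$$
with $C_0$ independent of $i$. On $W_i$, interpolate linearly in $t$ from $u$ to $c_i$, and extend by the constant $c_i$ beyond $W_i$. This increases the mass of $\omega_0+du$ by at most
$$\int_{\{t\ge i\}}|\omega_0|+(1+C_0)\int_{W_i}|du|,$$
which tends to $0$ as $i\to\infty$.

Next, mollify $u$ on the remaining compact set. For any $\eta>0$, we obtain a smooth closed form $\omega$ that represents $\varphi$, equals $\omega_0$ near infinity, and satisfies
$$\int_M|\omega|\le \operatorname{area}(Z)/j+\eta .$$

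Since $\omega$ has integral periods, $\omega=dF$ for a smooth map $F\colon M\to\mathbb R/\mathbb Z$. By the coarea formula, some regular level set of $F$ has area at most $\int_M|\omega|$. Far out in each cusp, $F$ is linear and has degree one on the meridian. There the level set is a single vertical annulus, meeting the meridian once and positively. After discarding closed components, the level set is a Seifert surface. Letting $\eta\to0$ proves the lemma. ∎

A least-area surface is a complete, two-sided, stable minimal surface. The next lemma is the exchange and roundoff argument of Meeks and Yau [MY].

**Lemma 2.2 (Exchange lemma).** *Let $\Sigma$ and $\Sigma'$ be least-area Seifert surfaces for $L$. Then they are tangent at every common point. If they are connected, they are disjoint or equal.*

*Proof.* The cycle $\Sigma+\Sigma'$ is dual to $2\varphi$ and has area at most $2a(L)$. Suppose that the surfaces meet transversely at some point. Near that point, the cycle is a sum of two oriented sheets, each creased along the arc of intersection. Rounding a crease along a small subarc strictly reduces area. This contradicts Lemma 2.1.

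Two minimal surfaces that are tangent at a point either coincide near it or meet transversely at nearby points; see [FHS, Section 1]. Hence $\Sigma\cap\Sigma'$ is open and closed in both surfaces. ∎

Around a geodesic line in $\mathbb H^3$ we use cylindrical coordinates $(s,\theta,z)$, in which the metric is
$$ds^2+\sinh^2 s\,d\theta^2+\cosh^2 s\,dz^2. \tag{1}$$

**Lemma 2.3 (Graph lemma).** *There are universal constants $s_0\in(0,1)$ and $C_1>0$ with the following property. Let $\widetilde\Sigma\subset\mathbb H^3$ be the preimage of a least-area Seifert surface, and suppose that it meets a geodesic line orthogonally at $p$. Then $\widetilde\Sigma$ contains a graph $z=u(s,\theta)$ over the disk $\{s<s_0\}$, with*
$$|u(s,\theta)-z(p)|\le C_1s^2 .$$

*Proof.* Stability of a two-sided minimal surface passes to covers [FS]. By Schoen's curvature estimate [Sc], the second fundamental form of a complete, two-sided, stable minimal surface in $\mathbb H^3$ is bounded by a universal constant. A complete surface with such a bound contains, around each point, a graph over a disk of definite radius in its tangent plane, with uniformly bounded second derivatives. At $p$, the tangent plane is $\{z=z(p)\}$. The estimate follows from Taylor's theorem. ∎

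We include the Schoen–Uhlenbeck bound in the form that we need.

**Proposition 2.4.** *Let $\Sigma$ be a least-area Seifert surface for $L$, and let $S$ be any Seifert surface for $L$. Then $-\chi(\Sigma)\le-2\chi(S)$. In particular, for a knot $K$ we have $g(\Sigma)\le 2g(K)-1$.*

*Proof.* We may assume that $S$ has maximal Euler characteristic. Then $S$ is essential, and its components have negative Euler characteristic. Straightening an ideal triangulation of $S$ gives a cycle dual to $\varphi$, made of $-2\chi(S)$ ideal triangles. By Lemma 2.1, $\operatorname{area}(\Sigma)\le-2\pi\chi(S)$.

Let $\mathrm{II}$ be the second fundamental form of $\Sigma$. Stability says that
$$\int_\Sigma(|\mathrm{II}|^2-2)f^2\le\int_\Sigma|\nabla f|^2$$
for compactly supported $f$. Since $\Sigma$ is complete and has finite area, we may let $f$ tend to $1$ through cutoff functions. This gives $\int_\Sigma|\mathrm{II}|^2\le2\operatorname{area}(\Sigma)$. The Gauss equation and the Cohn-Vossen inequality now give
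$$-2\pi\chi(\Sigma)\le\int_\Sigma\Big(1+\tfrac12|\mathrm{II}|^2\Big)\le2\operatorname{area}(\Sigma)\le-4\pi\chi(S).\qquad∎$$

## 3. Surfaces near an axis of symmetry

This section contains the geometric part of the argument. Its main result is Theorem 3.5.

**Definition 3.1.** The link $L$ is *$n$-periodic with axis $A$* if $L$ and its orientation are preserved by a rotation $\rho$ of $S^3$, of order $n$, about a great circle $A$ disjoint from $L$.

Let $G\subset SO(4)$ be a finite group that preserves $L$ and contains $\rho$. By the orbifold theorem [BP, BLP], $G$ preserves a complete hyperbolic metric on $M$. By Mostow–Prasad rigidity, nothing is lost by using this metric, and we always do so. The axis $A$ is then the fixed set of an isometry, so it is a simple closed geodesic. We write $\ell(A)$ for its length.

The following collar estimate is a well-known consequence of Jørgensen's inequality. See [GM] for sharp versions.

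**Lemma 3.2 (Short axis).** *If $n\ge13$, then $A$ has an embedded tube of radius greater than $1$, and*
$$\ell(A)<\frac{20\operatorname{vol}(M)}{n^2}.$$

*Proof.* The lifts of the powers of $\rho$ form a discrete group of isometries of $\mathbb H^3$. Consider two distinct lifts of $A$, at complex distance $\zeta$. Let $f$ and $h$ be the rotations through $2\pi/n$ about them. The two lines are disjoint and have no common endpoint, so $\langle f,h\rangle$ is non-elementary.

Jørgensen's inequality [Jø] states that $|\operatorname{tr}^2f-4|+|\operatorname{tr}[f,h]-2|\ge1$. With $\sigma=\sin(\pi/n)$, this reads
$$4\sigma^2+4\sigma^4|\sinh\zeta|^2\ge1 .$$
Let $R$ be the radius of the maximal embedded tube about $A$. Since $\cosh(\operatorname{Re}\zeta)\ge|\sinh\zeta|$ and $n\ge13$, we obtain
$$\cosh 2R\ge\frac{\sqrt{1-4\sigma^2}}{2\sigma^2}\ge\frac{n^2}{23},\qquad\text{hence}\qquad \sinh^2R\ge\frac{n^2}{60}.$$
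In particular, $R>1$. The tube has volume $\pi\ell(A)\sinh^2R\le\operatorname{vol}(M)$, which gives the bound on $\ell(A)$. ∎

**Lemma 3.3 (Orthogonality).** *If $n\ge3$, every least-area Seifert surface $\Sigma$ is orthogonal to $A$ at each point of $\Sigma\cap A$.*

*Proof.* Let $p\in\Sigma\cap A$. The surface $\rho(\Sigma)$ is also least-area, and it passes through $p$. By Lemma 2.2, the plane $T_p\Sigma$ is invariant under $d\rho$. A rotation of order at least $3$ preserves only the plane orthogonal to its axis. ∎

**Lemma 3.4 (Tubing lemma).** *There is a universal constant $\varepsilon\in(0,1)$ with the following property. Let $A\subset M$ be a simple closed geodesic with an embedded tube of radius $1$. Suppose that a least-area Seifert surface $\Sigma$ meets $A$ orthogonally at two points, with opposite signs. Then every arc of $A$ joining these points has length at least $\varepsilon$.*

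*Proof.* With the constants of Lemma 2.3, set
$$b=\min\Big\{\frac{s_0}{2},\frac1{8C_1}\Big\},\qquad \varepsilon=\frac b4 .$$
Suppose that the two points are joined by an arc of $A$ of length less than $\varepsilon$. Lift it to an arc from $p$ to $q$ on a line $\widetilde A\subset\mathbb H^3$. Lemma 2.3 gives graphs in $\widetilde\Sigma$ through $p$ and through $q$. Let $D_p$ and $D_q$ be their restrictions to $\{s\le b\}$.

Each graph over $\{s<s_0\}$ contained in the embedded surface $\widetilde\Sigma$ is open in $\widetilde\Sigma$. So the set on which two such graphs agree is both open and closed, and the graphs are disjoint or equal. In particular, $D_p$ and $D_q$ are disjoint.

We claim that $D_p\cup D_q$ projects injectively to $M$. Suppose that a deck transformation $h$ identifies two of its points. Since $b<1$, the transformation $h$ preserves $\widetilde A$, and so it carries graphs to graphs. By the previous paragraph, $h$ sends one of $p,q$ to one of $p,q$. It cannot send either point to the other, because it preserves intersection signs. Thus $h$ has a fixed point and is the identity. This proves the claim.

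Let $Q$ be the solid cylinder between $D_p$ and $D_q$, and let $E=Q\cap\{s=b\}$ be its side. The signs at $p$ and $q$ are opposite, so the normals to the two disks both point out of $Q$ or both point into $Q$. Add the projection of $\partial Q$ to $\Sigma$, with the sign that cancels the disks. The result is a cycle $Z$ dual to $\varphi$, with
$$\operatorname{area}(Z)\le a(L)-\operatorname{area}(D_p)-\operatorname{area}(D_q)+\operatorname{area}(E).$$

By (1), projection along the $z$-direction does not increase area. Hence each disk has area at least $2\pi(\cosh b-1)\ge\pi b^2$. Along $s=b$, the $z$-coordinates of the disks differ by less than $\varepsilon+2C_1b^2\le b/2$. Since $b<1/2$, we have $\sinh b\cosh b\le2b$. Therefore
$$\operatorname{area}(E)<2\pi\cdot2b\cdot\frac b2=2\pi b^2 .$$
It follows that $\operatorname{area}(Z)<a(L)$, contradicting Lemma 2.1. ∎

From now on, $\varepsilon$ denotes the constant of Lemma 3.4.

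**Theorem 3.5.** *Let $L$ be $n$-periodic with axis $A$, where $n\ge13$, and let $\Sigma$ be a least-area Seifert surface. Suppose that, for some integer $k\ge1$,*

1. *the set $\Sigma\cap A$ is invariant under translation along $A$ by $\ell(A)/k$, and*
2. $\operatorname{vol}(M)\le\varepsilon kn^2/20$.

*Then $\Sigma$ meets $A$ transversely in exactly $|\operatorname{lk}(L,A)|$ points.*

Note that the first hypothesis always holds when $k=1$.

*Proof.* By Lemma 3.3, all intersections are orthogonal, so there are finitely many. By the two hypotheses and Lemma 3.2, consecutive intersection points are joined by arcs of length at most $\ell(A)/k<\varepsilon$. By Lemma 3.4, consecutive points have the same sign. So all the signs agree, and their sum is $\operatorname{lk}(L,A)$. ∎

## 4. Alternating knots

We now construct periodic knots whose minimal genus surfaces must cross the axis in both directions. The construction begins with diagrams in an annulus.

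Draw $m$ concentric circles about the origin of the plane, numbered from the inside out. We call them *strands*. Let $A$ be the line through the origin perpendicular to the plane, together with the point at infinity. We modify the strands by two kinds of *letters*:

- The letter $x_j$ is a single crossing between strands $j$ and $j+1$, as in a braid.
- The letter $h_j$ is a *hook*. Cut strands $j$ and $j+1$ along a radial segment. On each side of the cut, join the two loose ends by an arc. Then push the two arcs across each other, so that they cross twice and bound a bigon.

A word in these letters, read once around the annulus, determines a link projection. We choose its crossings so that the diagram is alternating.

**Definition 4.1.** Fix $r\ge1$, and let $m=2r+1$. Let $U$ be given by the word
$$w=x_1\cdots x_r\;h_{r+1}\;x_{r+2}\cdots x_{2r}.$$
Orient strands $1,\dots,r+1$ counterclockwise and the other $r$ strands clockwise. Let $K_n$ be the preimage of $U$ in the $n$-fold cyclic cover of $S^3$ branched along $A$. This cover is $S^3$, and we again write $A$ for its axis.

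Without the hook, the word $w$ describes two closed braids, each with one component. The hook joins them, so $U$ is a knot. Since $\operatorname{lk}(U,A)=\pm1$, each $K_n$ is also a knot, and $\operatorname{lk}(K_n,A)=\pm1$. The word $w^n$ gives an alternating diagram of $K_n$ with $(2r+1)n$ crossings.

We will use three classical facts.

- A link with a connected, prime, reduced alternating diagram is hyperbolic, unless the diagram is the standard one of a $(2,q)$ torus link [Me].
- Seifert's algorithm, applied to an alternating knot diagram, gives a surface of minimal genus [Cr, Mu].
- A hyperbolic link with a $c$-crossing diagram has volume at most $v_8c<4c$, where $v_8=3.66\ldots$ is the volume of a regular ideal octahedron; see [Ad].

**Lemma 4.2.** *The knot $K_n$ has genus $r(n-1)$. For $n\ge3$ it is hyperbolic, with volume less than $4(2r+1)n$.*

*Proof.* The oriented smoothing of $x_j$ restores the two strands. The oriented smoothing of the hook restores the two strands and leaves one small circle between them. So the diagram $w^n$ has $2r+1+n$ Seifert circles, and the resulting surface $S_n$ has
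$$\chi(S_n)=(2r+1+n)-(2r+1)n=1-2r(n-1).$$
This gives the genus.

To see that the diagram is prime and reduced, it suffices to check that no two regions share more than one edge. The annulus between two adjacent strands is divided by letters into regions, each spanning an angle of at most $2\pi/n$. Since $n\ge3$, two such regions in adjacent annuli share at most one edge. The innermost region shares one edge with each region of the first annulus, and the outermost region does the same with the last annulus. Finally, the two edges of the bigon in a hook belong to different regions.

The diagram is connected. It has at least $n\ge3$ regions that are not bigons, so it is not the standard diagram of a $(2,q)$ torus link. Hence $K_n$ is hyperbolic, and the volume bound follows from the crossing count. ∎

The surface $S_n$ meets $A$ in $2r+1$ points, one for each strand. The next lemma shows that removing a pair of these points costs at least one unit of genus.

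**Lemma 4.3 (Genus and the axis).** *Let $n\ge1$, and let $\Sigma$ be a Seifert surface for $K_n$ that meets $A$ transversely in $\nu$ points. Then*
$$2g(\Sigma)-1+\nu\ge2rn .$$

*Proof.* Let $\Sigma_d$ be the preimage of $\Sigma$ in the $d$-fold cyclic cover branched along $A$. Each component of $\Sigma_d$ maps onto $\Sigma$, and so has boundary. Thus $\Sigma_d$ is a Seifert surface for $K_{nd}$. By the Riemann–Hurwitz formula and Lemma 4.2,
$$d\,\big(2g(\Sigma)-1+\nu\big)-\nu=-\chi(\Sigma_d)\ge2r(nd-1)-1 .$$
Divide by $d$ and let $d\to\infty$. ∎

**Theorem 4.4.** *Let $N=240/\varepsilon$. If $n\ge Nr$, then $K_n$ is a hyperbolic alternating knot of genus $r(n-1)$, and every least-area Seifert surface for $K_n$ has genus at least $rn$.*

*Proof.* We have $n\ge13$. By Lemma 4.2,
$$\operatorname{vol}(S^3\smallsetminus K_n)<12rn\le\varepsilon n^2/20 .$$
By Theorem 3.5 with $k=1$, a least-area surface $\Sigma$ meets $A$ in a single point. Lemma 4.3 with $\nu=1$ gives $g(\Sigma)\ge rn$. ∎

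## 5. Knots with two axes

In Theorem 4.4, the ratio between the two genus bounds tends to $1$ as $n$ grows. In this section we fix $n$ and introduce a second rotation, which repeats the excess genus many times along the first axis.

Take $r=1$, so that $w=x_1h_2$. Add a fourth strand, and consider the alternating diagram of the word
$$w'=x_1h_2x_3x_3 .$$
It has two components. The letters $x_3x_3$ insert one overcrossing and one undercrossing into the third strand. So, for a suitable choice between the two alternating diagrams, one component is $U$. Call the other component $B$.

The circle $B$ runs once around $A$ on the outside of the diagram, and clasps one edge of $U$. Thus $A\cup B$ is a Hopf link, and $\operatorname{lk}(U,B)=\pm1$. The Seifert surface $S_1$ of $U$ is a disk that meets $A$ three times and $B$ once.

Let $n$ and $k$ be coprime. Take the $\mathbb Z/n\times\mathbb Z/k$ cover of $S^3$ that is branched with order $n$ along $A$ and order $k$ along $B$. The cover is $S^3$. Its deck group is generated by rotations about the preimages $\widehat A$ and $\widehat B$ of the two circles. Let $K_{n,k}$ be the preimage of $U$. The class of $U$ generates the deck group, so $K_{n,k}$ is a knot, and
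$$|\operatorname{lk}(K_{n,k},\widehat A)|=k,\qquad|\operatorname{lk}(K_{n,k},\widehat B)|=n. \tag{2}$$

The disk $S_1$ with its four branch points removed has Euler characteristic $-3$. These four points have $3k+n$ preimages. So the preimage of $S_1$ shows that
$$2g(K_{n,k})-1\le3nk-3k-n. \tag{3}$$

**Lemma 5.1.** *If a Seifert surface $\Sigma$ for $K_{n,k}$ is transverse to $\widehat A\cup\widehat B$, then*
$$2g(\Sigma)-1+|\Sigma\cap\widehat A|+|\Sigma\cap\widehat B|\ge3nk .$$

*Proof.* Let $X$ be the exterior of $U\cup A\cup B$, and let $\psi\in H^1(X;\mathbb Z)$ be the linking number with $U$. We first show that $\psi$ has Thurston norm at least $3$.

Choose a norm-minimizing surface dual to $\psi$ whose boundary curves on each torus are essential and coherently oriented. Its boundary consists of one longitude of $U$, one meridian of $A$ and one meridian of $B$. Since $U$ links both $A$ and $B$, these three curves lie in the same component $F$. Capping off the two meridians gives a Seifert surface for $U=K_1$ that meets $A$ once. By Lemma 4.3, it has genus at least one. Hence $-\chi(F)\ge3$, as claimed.

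The exterior of $K_{n,k}\cup\widehat A\cup\widehat B$ is an $nk$-fold cover of $X$. The pullback of $\psi$ is the linking number with $K_{n,k}$, so it is dual to $\Sigma$ punctured along the two axes. By a theorem of Gabai, pulling back to a finite cover multiplies the Thurston norm by the degree [Ga, Corollary 6.13]. This gives the inequality. ∎

**Theorem 5.2.** *Fix $n\ge400/\varepsilon$, and let $\delta=2/(3n)$. For all sufficiently large $k$ coprime to $n$, the knot $K_{n,k}$ is hyperbolic, and every least-area Seifert surface $\Sigma$ satisfies*
$$g(\Sigma)\ge g(K_{n,k})+k\ge(1+\delta)\,g(K_{n,k}).$$
*Furthermore, $g(K_{n,k})\to\infty$ as $k\to\infty$.*

*Proof.* Let $K_n\cup B_n$ be the link given by $(w')^n$. Its diagram is alternating and has $5n$ crossings. The check on regions in Lemma 4.2 applies to this diagram without change. So $K_n\cup B_n$ is hyperbolic, with volume less than $20n$.

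Consider the orbifold with underlying space $S^3\smallsetminus K_n$ and cone angle $2\pi/k$ along $B_n$. By Thurston's Dehn filling theorem [Th], this orbifold is hyperbolic for large $k$, and its volume converges to that of $K_n\cup B_n$. It is covered with degree $k$ by $M=S^3\smallsetminus K_{n,k}$. Thus, for large $k$, the manifold $M$ is hyperbolic and
$$\operatorname{vol}(M)<20nk .$$
We use a hyperbolic metric invariant under the whole group $\mathbb Z/n\times\mathbb Z/k$.

Let $\Sigma$ be a least-area surface. By (2), it meets $\widehat B$, so it meets each of its images under the rotations about $\widehat B$. By Lemma 2.2, $\Sigma$ is invariant under these rotations. They act on $\widehat A$ as the translations through multiples of $\ell(\widehat A)/k$. Our choice of $n$ gives $20nk\le\varepsilon kn^2/20$. So Theorem 3.5 applies, and $|\Sigma\cap\widehat A|=k$.

For large $k$, we also have $k\ge13$ and $20nk\le\varepsilon k^2/20$. Theorem 3.5 then applies to the rotation of order $k$ about $\widehat B$, with no translation hypothesis. It gives $|\Sigma\cap\widehat B|=n$.

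Lemma 5.1 now yields
$$2g(\Sigma)-1\ge3nk-k-n .$$
Comparing this with (3), we obtain $g(\Sigma)\ge g(K_{n,k})+k$. Inequality (3) also gives $g(K_{n,k})\le3nk/2$, so $k\ge\delta\,g(K_{n,k})$.

Finally, a nontrivial knot of genus $g$ has no period greater than $2g+1$ [Ed]. Since $K_{n,k}$ has period $k$, its genus tends to infinity. ∎

## 6. Compressible least-area surfaces

In this section we determine the topology of the least-area surfaces for a family of links.

Take two oppositely oriented strands, and let $U_0$ be the knot given by the one-letter word $h_1$. Then $U_0\cup A$ is the Whitehead link; let $W$ be its exterior. The word $h_1^n$ gives the alternating $n$-component chain link $L_n$, which is the preimage of $U_0$ in the $n$-fold cover branched along $A$. We have $\operatorname{lk}(L_n,A)=0$.

As in Lemma 4.2, $L_n$ is hyperbolic for $n\ge3$, with volume less than $8n$. Seifert's algorithm gives a planar surface for $L_n$, of Euler characteristic $2-n$. For $n=1$, this surface is a disk that meets $A$ twice with opposite signs. It intersects $W$ in a pair of pants $P$.

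**Lemma 6.1.** *Let $F\subset W$ be a genus one Seifert surface for $U_0$. Then some essential loop in $F$ is freely homotopic in $W$ to a meridian of $A$.*

*Proof.* Both $F$ and $P$ are incompressible, since $W$ is irreducible and has incompressible boundary. We may therefore assume that $F\cap P$ consists of closed curves that are essential in both surfaces. Each such curve is parallel in $P$ to a component of $\partial P$. If one of them is parallel to a meridian of $A$, we are done. So suppose that all of them are parallel to the longitude of $U_0$.

Let $W'$ be obtained from $W$ by $+1$ surgery on $A$. This is the exterior of a trefoil or a figure-eight knot. In particular, $W'$ fibers with once-punctured torus fiber, and its longitudinal filling is an irreducible torus bundle.

Suppose that $F\cap P\ne\emptyset$. An outermost curve $\gamma$ cuts off an annulus $R\subset P$ whose interior is disjoint from $F$. If $\gamma$ is nonseparating in $F$, cut $F$ along $\gamma$ and attach two parallel copies of $R$. The result is a planar surface bounded by three longitudes of $U_0$. It caps off to a sphere in the longitudinal filling of $W'$. This sphere meets the core of the filling three times, so it is nonseparating. That contradicts irreducibility.

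Hence $\gamma$ is parallel to $\partial F$. Replace the collar of $\partial F$ cut off by $\gamma$ with a parallel copy of $R$. This reduces the number of intersection curves and does not change the image of $\pi_1(F)$. By induction, we may assume that $F$ is disjoint from $P$.

Tubing $P$ along an annulus in the boundary torus of $A$ gives a genus one Seifert surface $T$ in $W'$. This surface has minimal genus, so it is a fiber. The meridian of $A$ is a longitude of the surgery solid torus. It follows that $W$ cut along $P$ is homeomorphic to $W'$ cut along $T$, which is $T\times I$. Each horizontal boundary component of this product contains a meridian of $A$.

The surface $F$ is incompressible in $T\times I$, and its boundary is a core of $\partial T\times I$. By Waldhausen's theorem on surfaces in products [Wa, Proposition 3.1], $F$ is parallel to the horizontal boundary. The lemma follows. ∎

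**Theorem 6.2.** *If $n\ge160/\varepsilon$, then every least-area Seifert surface $\Sigma$ for $L_n$ is connected, has genus one, and is compressible.*

*Proof.* Adjacent components of $L_n$ all have the same linking number $\pm1$, and other pairs have linking number $0$. So every nonempty proper sublink has nonzero linking number with its complementary sublink. Hence $\Sigma$ is connected. Since $8n\le\varepsilon n^2/20$, Theorem 3.5 shows that $\Sigma$ is disjoint from $A$.

Next we show that $\Sigma$ is invariant under the rotation. Suppose that it has $j$ distinct translates. By Lemma 2.2, they are disjoint. So their union descends to a connected, embedded, oriented surface $F$ in the complement of $U_0\cup A$. The class dual to $F$ takes the value $j$ on a meridian of $U_0$ and $0$ on a meridian of $A$. A nonzero class dual to a connected surface is primitive, so $j=1$.

The rotation permutes the cusps of $M$ freely, so we may straighten the ends of $\Sigma$ equivariantly. Thus $F$ is a Seifert surface for $U_0$ in $W$. By Proposition 2.4,
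$$n\,\big(2g(F)-1\big)=-\chi(\Sigma)\le2(n-2).$$
Hence $g(F)\le1$. The Whitehead link is not split, so $g(F)=1$. Therefore $\chi(\Sigma)=-n$. As $\Sigma$ has $n$ boundary components, it has genus one.

Let $\alpha\subset F$ be the loop given by Lemma 6.1. The loop $\alpha^n$ lifts to an essential loop in $\Sigma$. This lift is freely homotopic to a meridian of the axis, and so it is null-homotopic in $M$. By the loop theorem, $\Sigma$ is compressible. ∎

## 7. Discussion and questions

Proposition 2.4 shows that Question 1.2 has a positive answer for knots of genus one. Our counterexamples have large genus, and we have not estimated the constant $\varepsilon$.

**Question 7.1.** What is the smallest genus of a hyperbolic knot for which no minimal genus Seifert surface has least area?

By Theorem 5.2 and Proposition 2.4, the limit superior of $g(\Sigma)/g(K)$ as $g(K)\to\infty$, taken over hyperbolic knots and their least-area surfaces, lies in the interval $(1,2]$.

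**Problem 7.2.** Determine this number.

The fiber of a fibered knot is its only incompressible Seifert surface. So a fibered counterexample to Question 1.2 would also give a version of Theorem 6.2 for knots. Our results do not decide whether one exists.

**Question 7.3.** Is every least-area Seifert surface for a fibered hyperbolic knot in $S^3$ isotopic to a fiber?
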